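\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\wS}{\widehat S}
\newcommand{\wSig}{\widehat\Sigma}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of exponential mixing]{A short proof of exponential
mixing for the Teichm\"uller flow on strata of quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila and Resende proved that the Teichm\"uller flow mixes observables of the
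Ratner class at an exponential rate, on every connected component of a stratum
of quadratic differentials. We give a short proof by compactness, with no
coding of the flow and no transfer operator. Almost invariant vectors for
$\SL(2,\R)$ would produce a finite invariant measure either on the cosphere
bundle of the stratum or on the projective line, and neither exists.
\end{abstract}

\maketitle

\section{Introduction}

Fix a genus $g$ and a number $n$ of punctures with $3g-3+n>0$, and write
$\QQ_{g,n}$ for the moduli space of integrable quadratic differentials of area
one on Riemann surfaces of that type. The group $G=\SL(2,\R)$ acts on
$\QQ_{g,n}$ and preserves the Liouville measure, which has finite mass and
which we normalize to be a probability. Put
\[
a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
r_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\
\sin\theta&\cos\theta\end{pmatrix}.
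\]
The action of the matrices $a_t$ is the \emph{Teichm\"uller flow}.

By the work of Masur and Veech, the correlations of two $L^2$ functions under
this flow tend to zero. To obtain a rate one has to ask for some regularity,
and regularity along the rotations turns out to be enough. For $0<\alpha\le1$
let
\begin{equation}\label{holder}
\|\phi\|_\alpha=\|\phi\|_{L^2}+\sup_{\theta\ne0}
|\theta|^{-\alpha}\|\phi\circ r_\theta-\phi\|_{L^2}.
\end{equation}
The \emph{Ratner class} consists of the functions for which this is finite for
some $\alpha$. Our purpose is to give a simple proof of the following theorem.

\begin{thm}[Avila--Resende \cite{AR}]\label{main}
For observables in the Ratner class, the correlations of the Teichm\"uller flow
with respect to the Liouville measure on $\QQ_{g,n}$ decay exponentially.
\end{thm}

As in \cite{AR}, what is really proved is a statement about all strata. We
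recall the terminology before giving it.

\subsection{Quadratic differentials and flat structures}

Let $q$ be a nonzero meromorphic quadratic differential on a closed surface
$S$, with simple poles allowed at the punctures and no other poles. Let
$\Sigma$ be the set of its zeros and punctures. On $S\setminus\Sigma$ there are
local coordinates $x+iy$, unique up to sign and translation, in which
$q=(dx+i\,dy)^2$. They define a flat metric with cone points in $\Sigma$. A
straight segment that joins two points of $\Sigma$ and meets $\Sigma$ nowhere
else is a \emph{saddle connection}, and it has a direction in the real
projective line $\P^1$. For $A\in G$, the differential $Aq$ is obtained by
composing the coordinates with $A$. We always regard $q$ and $Aq$ as living on
the same surface $(S,\Sigma)$.

\subsection{Strata}

A \emph{stratum} is obtained by prescribing the orders $k_p\ge-1$ of $q$ at the
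points $p\in\Sigma$, and whether or not $q$ is the square of an Abelian
differential. We allow $k_p=0$, so punctures at which $q$ is regular may be
either recorded or forgotten. (On a flat torus we keep one, which changes
nothing.) Each connected component $\CC$ of a stratum carries a $G$-invariant
probability measure $\mu_\CC$ in the Lebesgue class, the Masur--Veech measure,
and this measure is ergodic \cite{Mas,V86,V90}. These classical facts are all
that we shall assume about the dynamics.

\begin{thm}[\cite{AGY} for squares, \cite{AR} in general]\label{strata}
Let $\CC$ be a connected component of a stratum and let $0<\alpha\le1$. There
are $C,\delta>0$ such that, for all $\phi,\psi\in L^2(\mu_\CC)$ and $t\in\R$,
\[
\left|\int\phi\cdot(\psi\circ a_t)\,d\mu_\CC
-\int\phi\,d\mu_\CC\int\psi\,d\mu_\CC\right|
\le Ce^{-\delta|t|}\|\phi\|_\alpha\|\psi\|_\alpha .
\]
\end{thm}

The principal stratum is connected and has full Liouville measure, and its
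Masur--Veech measure is the restriction of the Liouville measure. So
Theorem~\ref{strata} contains Theorem~\ref{main}.

\subsection{Outline of the proof}

The proofs of Avila, Gou\"ezel and Yoccoz \cite{AGY} and of Avila and Resende
\cite{AR} code the flow by a Rauzy type induction, show that a return time has
exponential tails, and apply a Dolgopyat type theorem for suspension flows.
Avila and Gou\"ezel \cite{AG} treat all affine invariant measures. They
determine the bottom of the essential spectrum of the foliated Laplacian,
using anisotropic Banach spaces and the recurrence estimates of Eskin--Masur
\cite{EM} and Athreya \cite{At}. Hamenst\"adt \cite{Ha} recovers exponential
mixing in that generality from a coding by train tracks and the criterion of
\cite{AGY}. None of these tools appears below.

By a theorem of Ratner, which is also used in \cite{AR}, it suffices to exclude
a sequence of almost $G$-invariant unit vectors $f_j\in L^2(\mu_\CC)$ with zero
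mean. By ergodicity such a sequence tends weakly to zero. It must therefore
either oscillate faster and faster on some compact set, or move off to
infinity.

In the first case the directions of oscillation are recorded by a nonzero
finite $G$-invariant measure on the cosphere bundle. But a covector has two
components, and the Teichm\"uller flow shrinks one and stretches the other. The
ratio of their sizes increases strictly, except on a set that meets each
$\SO(2)$-orbit in finitely many points. This leaves no room for an invariant
measure (Section~\ref{s.mono}).

In the second case $|f_j|^2$ concentrates on surfaces with very short curves.
There are boundedly many such curves, and the directions of their flat geodesic
representatives define an almost equivariant measure on $\P^1$. Averaging it
against $|f_j|^2$ gives, in the limit, a $G$-invariant probability measure on
$\P^1$, which is absurd (Section~\ref{s.rec}).

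Several of these ideas are borrowed. Turning the frequencies of almost
invariant vectors into an invariant measure on a projective space is the usual
proof of relative property (T) for $\SL(2,\mathbb Z)\ltimes\mathbb Z^2$; see
Burger \cite{Bu}, and Furman--Shalom \cite{FS} for actions on tori. The closest
nonlinear result is due to DeWitt and Dolgopyat \cite{DD}, who use
pseudodifferential operators to derive an essential spectral gap from average
expansion of covectors, for random diffeomorphisms of a closed manifold.
Reducing a spectral gap to the absence of escape of mass is a device of
Margulis for homogeneous spaces \cite[Lemma III.1.9]{Mar}; see also \cite{BC}.
Lemma~\ref{hodge} is a form of Forni's inequality for the Hodge norm \cite{Fo}.
Proposition~\ref{escape} is a qualitative substitute for the estimates of
\cite{EM,At}. We have not seen its proof, or this way of combining the
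ingredients, elsewhere.

\begin{rem}
The argument is by contradiction and gives no value for $\delta$. It also does
not give the finer spectral information of \cite{AG}, and we consider only the
Masur--Veech measures.
\end{rem}

\section{Almost invariant vectors}\label{s.abstract}

This section states the two general theorems that we quote. Neither has
anything to do with moduli spaces.

\begin{definition}
A unitary representation $\pi$ of $G$ has a \emph{spectral gap} if there is no
sequence of unit vectors $f_j$ with $\|\pi(A)f_j-f_j\|\to0$ uniformly for $A$
in compact subsets of $G$.
\end{definition}

For a vector $u$, define $\|u\|_\alpha$ as in \eqref{holder}, with
$\pi(r_\theta)u$ in place of $\phi\circ r_\theta$.

\begin{thm}[Ratner \cite{Ra}; see also {\cite[Appendix B]{AGY}}]\label{ratner}
If $\pi$ has a spectral gap and $0<\alpha\le1$, there are $C,\delta>0$ such
that
$|\langle\pi(a_t)u,v\rangle|\le Ce^{-\delta|t|}\|u\|_\alpha\|v\|_\alpha$
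for all vectors $u,v$ and all $t\in\R$.
\end{thm}

The estimate is often stated for eigenvectors of $\SO(2)$, of weights $k$ and
$l$, with the bound $C(1+k^2+l^2)e^{-\kappa|t|}\|u\|\|v\|$. To pass to the form
above, assume as we may that $\alpha<1$, and replace $u$ and $v$ by their
Fej\'er means of order $L$. This gives the bound
$C(L^{-\alpha}+L^4e^{-\kappa|t|})\|u\|_\alpha\|v\|_\alpha$, and one takes
$L=\lceil e^{\kappa|t|/(4+\alpha)}\rceil$.

Now let $N$ be a smooth manifold, not necessarily compact or connected, and let
$\mu$ be a measure on $N$ with smooth positive density. The \emph{cosphere
bundle} is $S^*N=(T^*N\setminus0)/\R_+$. A diffeomorphism $\Phi$ of $N$ acts on
it by the inverse transpose of its derivative; call this map $\Phi_\sharp$.

Let $\Psi^0$ be the space of classical pseudodifferential operators of order
zero on $N$ with compactly supported kernel. They are bounded on $L^2(\mu)$,
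and the principal symbol $\sigma$ maps $\Psi^0$ onto $C_c^\infty(S^*N)$. If
$Uf=f\circ\Phi$ and $B\in\Psi^0$, the change of variables formula says that
$U^{-1}BU\in\Psi^0$ and $\sigma(U^{-1}BU)=\sigma(B)\circ\Phi_\sharp^{-1}$.

\begin{thm}[G\'erard \cite{Ge}, Tartar \cite{Ta}]\label{defect}
Suppose that $f_j\to0$ weakly in $L^2(\mu)$. There is a nonnegative Radon
measure $\nu$ on $S^*N$ such that, along a subsequence,
\[
\langle Bf_j,f_j\rangle\longrightarrow\int\sigma(B)\,d\nu
\qquad\text{for every }B\in\Psi^0 .
\]
\end{thm}

One calls $\nu$ a \emph{microlocal defect measure}. The references work in open
subsets of Euclidean space, and a partition of unity gives the statement on
$N$. We need two immediate properties of $\nu$.

\begin{lemma}\label{invariance}
In Theorem~\ref{defect}, assume that $\|f_j\|=1$ and pass to the subsequence.
\begin{enumerate}
\item The mass of $\nu$ is at most one. If $\nu=0$, then
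$\int_L|f_j|^2d\mu\to0$ for every compact set $L\subset N$.
\item If a diffeomorphism $\Phi$ preserves $\mu$ and
$\|f_j\circ\Phi-f_j\|\to0$, then $\Phi_\sharp$ preserves $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $\chi\in C_c^\infty(N)$ belongs to $\Psi^0$ and has symbol
$\chi$. Hence $\int\chi|f_j|^2d\mu\to\int\chi\,d\nu$, which gives (1). In (2)
the operator $U$ is unitary, so
\[
\langle U^{-1}BUf_j,f_j\rangle=\langle BUf_j,Uf_j\rangle
=\langle Bf_j,f_j\rangle+o(1).
\]
In the limit,
$\int\sigma(B)\circ\Phi_\sharp^{-1}d\nu=\int\sigma(B)\,d\nu$ for every
$B\in\Psi^0$.
\end{proof}

\section{The action in period coordinates}\label{s.coord}

\subsection{A finite cover}

Fix a component $\CC$ of a stratum, and a model $(S,\Sigma)$ with orders
$(k_p)_{p\in\Sigma}$ for its elements. Let $\widetilde\CC$ be the space of
differentials on $(S,\Sigma)$ that have these orders and project to $\CC$,
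taken up to isotopy relative to $\Sigma$. The pure mapping class group of
$(S,\Sigma)$ acts properly discontinuously on $\widetilde\CC$, and it has a
torsion-free subgroup $\Gamma$ of finite index \cite{FM}. Then
\[
N=\widetilde\CC/\Gamma
\]
is a manifold with a smooth action of $G$, and $N\to\CC$ is a finite
equivariant cover. Let $\mu$ be the Masur--Veech probability measure on $N$. It
is invariant, has a smooth positive density, and projects to $\mu_\CC$.

\subsection{Periods}

For $q\in N$, let $\wS\to S$ be the double cover on which $q$ becomes the
square of a canonical Abelian differential $\omega=dx+i\,dy$, and let $\wSig$
be the preimage of $\Sigma$. If $q$ is already a square, $\wS$ consists of two
copies of $S$. In all cases the deck involution is holomorphic and sends
$\omega$ to $-\omega$. A minus sign on a homology or cohomology group will
denote its anti-invariant part.

Let $V=H^1_-(\wS,\wSig;\R)$. The classes
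\[
z=([dx],[dy])\in V\times V
\]
are local coordinates on the space of differentials of arbitrary area
\cite{V86,V90,MS}. In these \emph{period coordinates}, $N$ is a level set of
the quadratic form $\int_{\wS}dx\wedge dy$. For $A\in G$, the surfaces $q$ and
$Aq$ have the same cover $\wS$. In the resulting charts around $q$ and $Aq$,
the action of $A$ is the linear map $z\mapsto Az$, where $z$ is treated as a
column with two entries in $V$.

\subsection{Covectors}

The dual of $V$ is $V^*=H_1^-(\wS,\wSig;\R)$. The radial vector $z$ is
transverse to $N$, so restriction to $T_qN$ gives an identification
\begin{equation}\label{cotangent}
T_q^*N=\bigl\{\xi=(\xi_1,\xi_2)\in V^*\times V^*:\
\langle\xi_1,[dx]\rangle+\langle\xi_2,[dy]\rangle=0\bigr\}.
\end{equation}
It is equivariant, because $G$ acts linearly and so preserves the radial vector
field. Thus $A$ acts on the column $\xi$ by its inverse transpose:
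\begin{equation}\label{coaction}
\begin{aligned}
a_t\xi&=(e^{-t}\xi_1,\ e^t\xi_2),\\
r_\theta\xi&=(\cos\theta\,\xi_1-\sin\theta\,\xi_2,\
\sin\theta\,\xi_1+\cos\theta\,\xi_2).
\end{aligned}
\end{equation}

Let $\partial:V^*\to\R^{\wSig}$ be the boundary map, and let $|\cdot|$ be the
Euclidean norm on $\R^{\wSig}$. If $\partial\xi_i=0$, then $\xi_i$ is an
absolute homology class. In that case we denote its Poincar\'e dual by
$u_i\in H^1_-(\wS;\R)$, so that $\langle\xi_i,v\rangle=\int_{\wS}u_i\wedge v$.

\section{The monotonicity estimate}\label{s.mono}

The \emph{Hodge norm} $\|u\|_q$ of a class $u\in H^1(\wS;\R)$ is the $L^2$ norm
of its harmonic representative $h$ for the complex structure of $q$. It depends
continuously on $q$.

We use Dirichlet's principle in the following form: if $\eta$ is a smooth
closed $L^2$ form on $\wS\setminus\wSig$ with the same periods as $h$, then
$\|\eta\|_{L^2}\ge\|h\|_{L^2}$. To see that the punctures do no harm, write
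$\eta-h=d\varphi$, and near each point of $\wSig$ write $*h=d\psi$ with $\psi$
vanishing at that point. Remove discs of radius $r$ around $\wSig$ and apply
Stokes' formula to $d\varphi\wedge *h$. The boundary terms are
$\pm\oint\psi\,d\varphi=O(r\oint|d\varphi|)$, and they tend to zero along a
sequence $r\to0$ because $d\varphi$ is integrable. Hence $d\varphi$ is
orthogonal to $h$.

\begin{lemma}\label{hodge}
For $u\in H^1_-(\wS;\R)$ and $t>0$,
\[
e^{-t}\|u\|_q\le\|u\|_{a_tq}\le e^t\|u\|_q .
\]
Equality on the right implies $u\in\R[dy]$, and equality on the left implies
$u\in\R[dx]$.
\end{lemma}

\begin{proof}
Let $h=P\,dx+Q\,dy$ be the $q$-harmonic representative of $u$. For $s\in\R$,
the flat coordinates of $a_sq$ are $(e^sx,e^{-s}y)$. Dirichlet's principle on
$a_sq$ gives
\[
\|u\|_{a_sq}^2\le\int_{\wS}\bigl(e^{-2s}P^2+e^{2s}Q^2\bigr)\,dx\,dy
\le e^{2|s|}\|u\|_q^2 .
\]
Equality forces $P\equiv0$ if $s>0$, and $Q\equiv0$ if $s<0$. Since $h$ is
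harmonic, $P_y=Q_x$ and $P_x=-Q_y$. So if one of $P,Q$ vanishes identically,
the other is locally constant. It is then constant, because $P$ and $Q$ are
invariant under the deck involution and $S\setminus\Sigma$ is connected.

Taking $s=t$ proves the claims about the right inequality. Taking $s=-t$, with
$a_tq$ in place of $q$, proves those about the left one.
\end{proof}

\begin{prop}\label{nomeasure}
The only finite $G$-invariant measure on $S^*N$ is zero.
\end{prop}

\begin{proof}
Call a nonzero covector $\xi\in T_q^*N$ \emph{absolute} if
$\partial\xi_1=\partial\xi_2=0$, and \emph{relative} otherwise. Both properties
are $G$-invariant. Set
\[
(n_1,n_2)=\begin{cases}
(|\partial\xi_1|,\ |\partial\xi_2|)&\text{if $\xi$ is relative},\\
(\|u_1\|_q,\ \|u_2\|_q)&\text{if $\xi$ is absolute}.
\end{cases}
\]
These numbers do not depend on the period chart, and they are not both zero.
Hence $F=n_2/(n_1+n_2)$ is a Borel function from $S^*N$ to $[0,1]$.

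By \eqref{coaction} and Lemma~\ref{hodge}, applying $a_1$ does not increase
$n_1$ and does not decrease $n_2$. Thus $F\circ a_1\ge F$. If $\nu$ is a finite
invariant measure, then $\int(F\circ a_1-F)\,d\nu=0$, so $\nu$ is carried by
\[
Z=\{F\circ a_1=F\}.
\]

Suppose that $\xi\in Z$ and $n_1n_2\ne0$. Then $a_1$ changes neither $n_1$ nor
$n_2$. This is impossible for a relative covector, for which $n_2$ is
multiplied by $e$. So $\xi$ is absolute, and
\[
\|u_1\|_{a_1q}=e\|u_1\|_q,\qquad \|u_2\|_{a_1q}=e^{-1}\|u_2\|_q .
\]
By Lemma~\ref{hodge}, $u_1=c_1[dy]$ and $u_2=c_2[dx]$. The equation in
\eqref{cotangent} now reads $(c_2-c_1)\int dx\wedge dy=0$. Therefore
\begin{equation}\label{exceptional}
(u_1,u_2)=c\,([dy],[dx])\quad\text{for some }c\ne0 .
\end{equation}

We claim that, for every $\xi\ne0$, only finitely many $\theta\in[0,2\pi)$
satisfy $r_\theta\xi\in Z$. By \eqref{coaction}, each of $n_1(r_\theta\xi)$ and
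$n_2(r_\theta\xi)$ vanishes for at most two values of $\theta$. It remains to
count the rotations of $\xi$ that have the form \eqref{exceptional}. If there
is one, we may assume that it is $\xi$ itself. The first component of
$r_\theta\xi$ is then dual to
\[
c\,(\cos\theta\,[dy]-\sin\theta\,[dx]),
\]
whereas the class $[dy]$ of the surface $r_\theta q$ is
$\cos\theta\,[dy]+\sin\theta\,[dx]$. Since $[dx]$ and $[dy]$ are linearly
independent, the two are proportional only when $\sin\theta\cos\theta=0$. This
proves the claim.

Invariance of $\nu$ under rotations and Fubini's theorem now give
\[
\nu(S^*N)=\nu(Z)=\int_{S^*N}\frac1{2\pi}\int_0^{2\pi}
\mathbf 1_Z(r_\theta\xi)\,d\theta\,d\nu(\xi)=0 .\qedhere
\]
\end{proof}

\section{Recurrence}\label{s.rec}

\subsection{Short curves}

By a \emph{curve} we mean an isotopy class of essential, nonperipheral simple
closed curves in $S\setminus\Sigma$. Let $\ell_q(\gamma)$ be the length of a
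curve $\gamma$ in the complete hyperbolic metric on $S\setminus\Sigma$ that is
conformal to $q$. Put $d=3g-3+\#\Sigma$. We use three textbook facts
\cite{FM,Hu}.
\begin{enumerate}
\item[(a)] (Collar lemma.) There is $\epsilon_0>0$ such that, for every $q$, at
most $d$ curves satisfy $\ell_q(\gamma)<\epsilon_0$.
\item[(b)] (Wolpert's inequality.) A $K$-quasiconformal map changes the
hyperbolic length of a curve by a factor of at most $K$. As the identity map
from $q$ to $Aq$ has dilatation $\|A\|^2$, we get
$|\log\ell_{Aq}(\gamma)-\log\ell_q(\gamma)|\le2\log\|A\|$.
\item[(c)] (Mumford's criterion.) For $\epsilon>0$, the surfaces on which all
curves have length at least $\epsilon$ form a compact subset of the moduli
space of $(S,\Sigma)$.
\end{enumerate}

The map from $N$ to this moduli space is proper. Indeed, consider the bundle of
area one integrable differentials over the Teichm\"uller space of $(S,\Sigma)$,
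whose fibers are spheres. The conditions $\ord_pq\ge k_p$ for $p\in\Sigma$
define a closed subset of it. Since $\sum k_p=4g-4$, they force $\ord_pq=k_p$
and exclude any other zero. The space $\widetilde\CC$ is a union of components
of this subset, hence closed, and $\Gamma$ has finite index. Consequently (c)
holds in $N$ as well.

\subsection{Directions}

A curve $\gamma$ also has a geodesic representative for the flat metric of $q$;
see \cite[\S2.4]{DLR}, where punctures are allowed. It can be taken to be a
finite chain of saddle connections. It is unique unless $\gamma$ is the core of
a flat cylinder, in which case all representatives are straight and parallel. A
chain is geodesic exactly when its lift to the completed universal cover of
$S\setminus\Sigma$ makes an angle of at least $\pi$ at every vertex.

It follows that the directions of the segments of a geodesic representative
form a well-defined, finite, nonempty subset of $\P^1$. Let $p_{q,\gamma}$ be
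the uniform probability measure on this set. Linear maps preserve straight
segments, and they preserve the property that an angle is at least $\pi$. So a
geodesic chain for $q$ is also one for $Aq$, and
\begin{equation}\label{equivariant}
p_{Aq,\gamma}=A_*p_{q,\gamma}\qquad(A\in G).
\end{equation}
The map $q\mapsto p_{q,\gamma}$ is Borel on $\widetilde\CC$. Indeed, there are
countably many chains of arcs up to isotopy, each is geodesic for a Borel set
of $q$, and its directions vary continuously on that set.

Define a finite measure $m_q$ on $\P^1$, and its mass $W(q)$, by
\[
m_q=\sum_\gamma\log^+\Bigl(\frac{\epsilon_0}{\ell_q(\gamma)}\Bigr)\,
p_{q,\gamma},\qquad W(q)=m_q(\P^1).
\]
The sum is over all curves, so $m_q$ does not depend on the marking and is
defined for $q\in N$. Below, the norm of a measure is its total variation.

\begin{lemma}\label{almost}
Every set $\{W\le T\}$ is relatively compact in $N$. For $A\in G$ and $q\in N$,
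\[
\|m_{Aq}-A_*m_q\|\le C_A:=4d\log\|A\| .
\]
\end{lemma}

\begin{proof}
If $W(q)\le T$, then all curves have length at least $\epsilon_0e^{-T}$, and
(c) applies. By \eqref{equivariant}, $m_{Aq}$ and $A_*m_q$ are linear
combinations of the same probability measures $A_*p_{q,\gamma}$. By (a), at
most $2d$ curves have a nonzero coefficient in one of them. By (b),
corresponding coefficients differ by at most $2\log\|A\|$.
\end{proof}

\subsection{No escape of mass}

\begin{prop}\label{escape}
Let $\rho_j\ge0$ satisfy $\int_N\rho_j\,d\mu=1$ and
$\|\rho_j\circ A-\rho_j\|_{L^1}\to0$ for every $A\in G$. Then there is a
compact set $L\subset N$ such that $\int_L\rho_j\,d\mu$ does not tend to zero.
\end{prop}

\begin{proof}
Suppose not. The first part of Lemma~\ref{almost} then gives
\[
\epsilon_j:=\int\frac{\rho_j}{1+W}\,d\mu\longrightarrow0 .
\]
Put $\bar m_q=m_q/(1+W(q))$. The second part of the lemma implies
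$|W(Aq)-W(q)|\le C_A$, and therefore
\[
\|\bar m_{Aq}-A_*\bar m_q\|\le
\frac{\|m_{Aq}-A_*m_q\|+|W(Aq)-W(q)|}{1+W(q)}\le\frac{2C_A}{1+W(q)} .
\]
The measure $\lambda_j=\int\bar m_q\,\rho_j(q)\,d\mu(q)$ on $\P^1$ has mass
$1-\epsilon_j$. Since $\mu$ is invariant, it is also equal to
$\int\bar m_{Aq}\,\rho_j(Aq)\,d\mu(q)$. Hence
\[
\|\lambda_j-A_*\lambda_j\|\le
\|\rho_j\circ A-\rho_j\|_{L^1}+2C_A\,\epsilon_j\longrightarrow0 .
\]
As $\P^1$ is compact, a subsequence of $\lambda_j$ converges weakly to a
probability measure, and the limit is $G$-invariant. But the only rotation
invariant probability measure on $\P^1$ is the Lebesgue measure, and $a_1$ does
not preserve it.
\end{proof}

\section{From the spectral gap to the Teichm\"uller flow}

Let $L^2_0(\mu_\CC)$ be the space of $L^2$ functions with zero mean, on which
$G$ acts by $\pi(A)f=f\circ A^{-1}$.

\begin{thm}\label{gap}
The representation of $G$ on $L^2_0(\mu_\CC)$ has a spectral gap.
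\end{thm}

\begin{proof}
Suppose that $f_j\in L^2_0(\mu_\CC)$ are unit vectors with
$\|f_j\circ A-f_j\|\to0$ for all $A\in G$. A weak limit point of the sequence
is invariant and has zero mean, so it vanishes by ergodicity. Thus $f_j\to0$
weakly. Pull the functions back to $N$. This is an equivariant isometry into
$L^2(\mu)$, so they remain almost invariant unit vectors tending weakly to
zero.

Pass to a subsequence with a defect measure $\nu$ (Theorem~\ref{defect}). By
Lemma~\ref{invariance}, $\nu$ is finite and $G$-invariant, so $\nu=0$ by
Proposition~\ref{nomeasure}. By Lemma~\ref{invariance} again, the integral of
$\rho_j=|f_j|^2$ over any compact subset of $N$ tends to zero. On the other
hand, the Cauchy--Schwarz inequality gives
\[
\|\rho_j\circ A-\rho_j\|_{L^1}\le2\|f_j\circ A-f_j\|_{L^2}\longrightarrow0 .
\]
This contradicts Proposition~\ref{escape}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strata}]
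Let $\phi_0$ and $\psi_0$ be obtained from $\phi$ and $\psi$ by subtracting
their means. This does not increase the norms \eqref{holder}. The quantity to
be estimated is $|\langle\pi(a_{-t})\psi_0,\overline{\phi_0}\rangle|$, and the
required bound follows from Theorems~\ref{gap} and~\ref{ratner}.
\end{proof}

\end{document}
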